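\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\newcommand{\eqdef}{\stackrel{\text{def}}{=}}
\newcommand{\la}{\boldsymbol{\lambda}}
\newcommand{\de}{\boldsymbol{\delta}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\HOS}{\mathcal{H}^{\textup{O-S}}_\ell}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{\bfseries Exceptional Laguerre and Jacobi polynomials through
Darboux-Crum transformations and Parseval's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Sasaki, Tsujimoto and Zhedanov
connecting the four families of exceptional Laguerre and Jacobi polynomials with
the radial oscillator and the Darboux-P\"oschl-Teller potential. The values of
the exceptional eigenfunctions at a point are, up to constants, the classical
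Fourier coefficients of the seed solution cut off at that point. Their
completeness is then the classical Parseval identity, and the same formula gives
the bispectral property. The factorisations, the explicit polynomials and shape
invariance are read off from one series for each family.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Here we give a short proof of the result of Sasaki, Tsujimoto and Zhedanov
\cite{stz} on the L1, L2, J1 and J2 Hamiltonians of Odake and Sasaki \cite{os}
and their exceptional ($X_\ell$) polynomials. The idea is to integrate the
backward Darboux-Crum transformation from one end of the interval and to read the
integral as an inner product.

Let $\cH(\la)=-\partial_x^2+(\partial_xw_0)^2+\partial_x^2w_0$ be the radial
oscillator or the Darboux-P\"oschl-Teller (DPT) Hamiltonian on its interval $I$,
with parameters $\la$ and shift $\de$. Its eigenfunctions
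$\phi_n(x;\la)=e^{w_0}P_n(\eta(x);\la)$, with $\deg P_n=n$, $P_0=1$ and
eigenvalues $\cE_n(\la)\ge0$, are a complete orthogonal system in $L^2(I)$.
Moreover
\begin{equation}
 \cH(\la)-2\partial_x^2\log\phi_0(x;\la)=\cH(\la+\de)+\cE_1(\la),\qquad
 (\partial_x\eta)\,\phi_0(x;\la)\propto\phi_0(x;\la+\de).
 \label{classical}
\end{equation}

Fix an integer $\ell\ge1$. Each family comes with a polynomial $\xi(\eta)$ of
degree $\ell$, a seed function $u(x)$, shifted parameters $\bmu$ with
$\cE_n(\bmu)=\cE_n(\la+\ell\de)$, a constant $\varepsilon>0$, and the exceptional
polynomials $\hat P_n(\eta)$. They are listed in \S\ref{sec:L12} and
\S\ref{sec:J12}. From now on $\phi_n$, $P_n$ and $\cE_n$ are taken at $\bmu$
unless other parameters are shown. A prime means $\partial_\eta$, and a subscript
$+$ means the replacement $\la\to\la+\de$, under which $\bmu\to\bmu+\de$.
The prepotential $W_\ell$ of \cite{stz} is $\log u$, so the intertwining
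operators are
\begin{equation}
 Af\eqdef u\,\partial_x(f/u),\qquad A^\dagger f\eqdef-u^{-1}\partial_x(uf).
 \label{Adef}
\end{equation}
The Odake-Sasaki Hamiltonian is
\begin{equation}
 \HOS(\la)\eqdef-\partial_x^2+(\partial_xw_\ell)^2+\partial_x^2w_\ell,\qquad
 e^{w_\ell}\eqdef\chi\,\frac{\xi_+}{\xi},\qquad
 \chi\eqdef\phi_0(x;\la+\ell\de).
\end{equation}
Finally we put $\psi_n\eqdef A\phi_n$, $E_n\eqdef\cE_n+\varepsilon>0$ and
$N_n\eqdef(\phi_n,\phi_n)$, where $(\cdot,\cdot)$ is the inner product of
$L^2(I)$.

\medskip\noindent
{\bfseries Theorem.}
{\itshape Let $g>-\frac12$ for L1 and L2, $g>h>-\frac12$ for J1, and
$h>g>-\frac12$ for J2. Then $\log u$ and $w_\ell$ are regular on $I$, and the
following hold.
\begin{enumerate}
\item[\upshape(i)] $A^\dagger A=\cH(\bmu)+\varepsilon$ and
$AA^\dagger=\HOS(\la)+\varepsilon$.
\item[\upshape(ii)] $\psi_n=\pm2\chi\hat P_n/\xi$ with $\deg\hat P_n=n+\ell$.
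Also $A^\dagger\psi_n=E_n\phi_n$ and $\HOS(\la)\psi_n=\cE_n\psi_n$.
\item[\upshape(iii)] $(\psi_m,\psi_n)=E_nN_n\delta_{mn}$, and
$\{\psi_n\}_{n\ge0}$ is complete in $L^2(I)$. Thus $\{\hat P_n\}$ is a complete
orthogonal system for the measure $\chi^2\xi^{-2}dx$, and $\HOS(\la)$ is
iso-spectral to $\cH(\bmu)$, groundstate included.
\item[\upshape(iv)] If $Q$ is a polynomial of degree $d$ and $\xi$ divides $Q'$,
then $Q\hat P_n=\sum_{s\ge0,\,|s-n|\le d}K_{ns}\hat P_s$ with constants $K_{ns}$.
For $Q=\xi^2$ this is a $4\ell+1$ term recurrence relation.
\item[\upshape(v)] $\HOS$ is shape invariant:
$\HOS(\la)-2\partial_x^2w_\ell=\HOS(\la+\de)+\cE_1$.
\end{enumerate}}

These parameter ranges contain those of \cite{stz}. The individual families enter
through the function $U(\eta)\eqdef u/\phi_0$. In sections \ref{sec:lag} and
\ref{sec:jac} we write it as a hypergeometric series with positive terms, from
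which two properties are visible.
\begin{enumerate}
\item[(a)] $U$ is positive on $I$ and bounded near one end $x_0$ of $I$, and
$\cH(\bmu)u=-\varepsilon u$.
\item[(b)] $U'=\kappa U_+$ with a constant $\kappa\ne0$.
\end{enumerate}
By (b),
\begin{equation}
 \psi_n=u\,\partial_x\frac{P_n}{U}
 =(\partial_x\eta)\,\phi_0\Bigl(P_n'-\kappa\frac{U_+}{U}P_n\Bigr).
 \label{psi}
\end{equation}
Inserting the data of each family, we shall find the third property.
\begin{enumerate}
\item[(c)] $\psi_n=\pm2\chi\hat P_n/\xi$, with a sign depending only on the
family, $\deg\hat P_n=n+\ell$ and $\hat P_0\propto\xi_+$. For every polynomial
$R$, the function $R(\eta)\phi_0\psi_n$ tends to zero at both ends of $I$.
\end{enumerate}
We now deduce (i)--(iii) from these properties.

\paragraph{Factorisation.}
Since $U$ and $U_+$ are positive, $\log u$ and $w_\ell$ are regular. An operator
$-\partial_x^2+V$ is determined by any nowhere vanishing function that it
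annihilates. Both $A^\dagger A$ and $\cH(\bmu)+\varepsilon$ annihilate $u$, so
they are equal. Hence $A^\dagger\psi_n=E_n\phi_n$ and
$AA^\dagger\psi_n=E_n\psi_n$. Both $AA^\dagger-\varepsilon$ and $\HOS(\la)$
annihilate $\psi_0\propto e^{w_\ell}$, so they are equal too. This proves (i) and
(ii).

\paragraph{Orthogonality.}
Integrate $\partial_x(\phi_m\psi_n)=\psi_m\psi_n-E_n\phi_m\phi_n$ over $I$. The
boundary terms vanish by (c). The case $m=n$ shows $\psi_n\in L^2(I)$, and in
general we get $(\psi_m,\psi_n)=E_nN_n\delta_{mn}$.

\paragraph{Completeness.}
Let $f\in C^1(I)$ satisfy $A^\dagger f\in L^2(I)$ and $\phi_0f\to0$ at $x_0$.
Then $uf\to0$ at $x_0$ by (a), and integrating \eqref{Adef} gives
\begin{equation}
 f(x)=-\frac1{u(x)}\int_{x_0}^xu(y)\,(A^\dagger f)(y)\,dy=(k_x,A^\dagger f).
 \label{key}
\end{equation}
Here $k_x(y)$ is $\mp u(y)/u(x)$ for $y$ between $x_0$ and $x$ and zero
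elsewhere, with the upper sign if $x_0$ is the left end. By (a), $|k_x|$ is at
most a constant times $\phi_0$, so $k_x\in L^2(I)$. The choice $f=\psi_n$,
allowed by (c), gives the Fourier coefficients of $k_x$:
\begin{equation}
 (k_x,\phi_n)=\psi_n(x)/E_n.
 \label{coef}
\end{equation}
Parseval's identity for $\{\phi_n\}$ therefore turns \eqref{key} into
\begin{equation}
 f(x)=\sum_{n=0}^\infty\frac{(\phi_n,A^\dagger f)}{E_nN_n}\,\psi_n(x),
 \qquad x\in I.
 \label{expansion}
\end{equation}
If $f\in C^1(I)$ has compact support, then $(\phi_n,A^\dagger f)=(\psi_n,f)$, so
\eqref{expansion} is the Fourier series of $f$ in the orthogonal system
$\{\psi_n\}$. It converges in $L^2(I)$ by Bessel's inequality, necessarily to its
pointwise sum $f$. Such $f$ are dense, so $\{\psi_n\}$ is complete.

As usual, each Hamiltonian is the closure of its differential expression on the
span of the $\phi_n$ or the $\psi_n$. By completeness this closure is
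self-adjoint, and it acts by the same expression on smooth functions of compact
support. The unitary map $\phi_n\mapsto E_n^{-1/2}\psi_n$ carries $\cH(\bmu)$ to
$\HOS(\la)$. This proves (iii).

\bigskip
We pause to compare this with earlier work. The $X_1$ polynomials are due to
G\'omez-Ullate, Kamran and Milson \cite{gkm09} and their potentials to Quesne
\cite{quesne}. The $X_\ell$ families are from \cite{os}, and the form of
$\hat P_n$ used below is that of \cite{hos}, up to normalisation. The Darboux
construction is in \cite{stz} and in \cite{gkm10,gkm11}; see also
\cite{grandati}. Property (b) is the covariance condition of \cite{gkm10}.
Hypergeometric seeds were used by Junker and Roy \cite{junkroy}, and Odake and
Sasaki \cite{oscont} used the L1 and J1 series below to exclude zeros of $\xi$.
We let the same series supply the differential equation and the shift relation as
well, so no contiguity identities are needed and no partner potential is
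computed. This part of the proof is an economy within the known method.

The treatment of completeness is a different method. In \cite{stz} completeness
is inferred from general properties of the Darboux process and from
$e^{\pm W_\ell}\notin L^2(I)$. Detailed proofs have followed two routes. The
first \cite{gkm12,llms,lls} describes the span of the $\hat P_n$ by conditions at
the zeros of $\xi$, using the poles of the differential equation, the simplicity
of those zeros and a dimension count. It then needs a density lemma for the
multiples of $\xi^2$, proved separately for the Laguerre and Jacobi weights; see
also \cite{duran}. The second rests on Deift's commutation theorem \cite{deift}
and requires the domains of the closed operators and of their products to be
identified. It is carried out for the Hermite case in \cite{ggm}. The three
formulas \eqref{key}--\eqref{expansion} replace either route, for all four
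families at once. Integral forms of the transformed eigenfunctions go back to
Crum \cite{crum}, and integral formulas for exceptional polynomials appear in
\cite{simanek}. Applying Parseval's identity to cut-off functions is familiar
from Vitali's completeness criterion \cite{higgins}. We do not know of an earlier
proof of (iii) that combines the two.

The case $Q=\xi^2$ of (iv) is in \cite{stz}, and the case $Q'=\xi$ is due to Miki
and Tsujimoto \cite{miki}. The general case, and the idea of applying the
backward operator to $Q\hat P_n$, are Odake's \cite{odake}.

Sections \ref{sec:lag} and \ref{sec:jac} verify (a)--(c) for the Laguerre and the
Jacobi families. The only facts about special functions that we assume are the
textbook ones \cite{szego,dlmf} stated in \S\ref{sec:rad} and \S\ref{sec:dpt}.
Section \ref{sec:bisp} obtains (iv) from \eqref{key}. The last section proves (v)
and adds some comments.

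\section{Exceptional Laguerre polynomials}
\label{sec:lag}

\subsection{Radial oscillator}
\label{sec:rad}

Here $I=(0,\infty)$, $\la=g>-\frac12$, $\de=1$, $\eta=x^2$ and
\begin{gather}
 \phi_0(x;g)=e^{-x^2/2}x^g,\qquad P_n(\eta;g)=L_n^{(g-\frac12)}(\eta),\qquad
 \cE_n(g)=4n,\\
 \cH(g)=-\partial_x^2+x^2+\frac{g(g-1)}{x^2}-1-2g.
\end{gather}
The relations \eqref{classical} are immediate. A function $\phi_0(x;g)F(\eta)$
solves the Schr\"odinger equation with energy $-4a$ exactly when $F$ solves
Kummer's equation
\begin{equation}
 \eta F''+(c-\eta)F'-aF=0,\qquad c=g+\tfrac12.
 \label{kummer}
\end{equation}
One solution is ${}_1F_1(a;c;\eta)$, and we have
\begin{equation}
 {}_1F_1(a;c;\eta)=e^\eta\,{}_1F_1(c-a;c;-\eta),\qquad
 L_n^{(c-1)}(\eta)=\frac{(c)_n}{n!}\,{}_1F_1(-n;c;\eta).
 \label{kummertr}
\end{equation}
For every real $\alpha$,
$L_n^{(\alpha)}(\eta)=\sum_{k=0}^n\binom{n+\alpha}{k}(-\eta)^{n-k}/(n-k)!$.

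\subsection{L1 and L2 exceptional Laguerre polynomials}
\label{sec:L12}

The two families have $\chi=e^{-x^2/2}x^{g+\ell}$ and
\begin{align}
 \text{L1:}\quad&\xi\eqdef L_\ell^{(g+\ell-\frac32)}(-\eta),\qquad
  u\eqdef e^{x^2/2}x^{g+\ell-1}\xi,\qquad\bmu\eqdef g+\ell-1,\nonumber\\
 &\varepsilon\eqdef2(2g+4\ell-1),\qquad\hat P_n\eqdef\xi_+P_n-\xi P_n',\\[4pt]
 \text{L2:}\quad&\xi\eqdef L_\ell^{(-g-\ell-\frac12)}(\eta),\qquad
  u\eqdef(-1)^\ell e^{-x^2/2}x^{-g-\ell}\xi,\qquad
  \bmu\eqdef g+\ell+1,\nonumber\\
 &\varepsilon\eqdef2(2g+1),\qquad
  \hat P_n\eqdef(g+\tfrac12)\xi_+P_n+\eta\,\xi P_n'.
\end{align}
By \eqref{kummertr} for L1, and by the finite sum for L2,
\begin{align}
 \text{L1:}\quad&U=e^\eta\xi=\frac{(c)_\ell}{\ell!}\,{}_1F_1(c+\ell;c;\eta)
  =\sum_{k=0}^\infty\frac{(c+k)_\ell}{\ell!\,k!}\,\eta^k,
  &&c=g+\ell-\tfrac12>0,\label{UL1}\\
 \text{L2:}\quad&U=(-1)^\ell\eta^{-a-\ell}\xi
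  =\sum_{k=0}^\ell\frac{(a)_k}{k!\,(\ell-k)!}\,\eta^{-a-k},
  &&a=g+\tfrac12>0.\label{UL2}
\end{align}

(a) All terms are positive. The first series is bounded near $x_0=0$ and the
second near $x_0=\infty$. The first solves Kummer's equation with $a=c+\ell$. The
second solves it with $c=a+\ell+1$: the operator in \eqref{kummer} sends
$\eta^{-a-k}$ to $k\eta^{-a-k}-(a+k)(\ell-k)\eta^{-a-k-1}$, and the sum
telescopes. In both cases $c=\bmu+\frac12$ and $4a=\varepsilon$, as required.

(b) Termwise differentiation gives $U'=U_+$ for L1 and $U'=-(g+\frac12)U_+$ for
L2.

(c) We have
\begin{align*}
 \text{L1:}\quad&(\partial_x\eta)\phi_0=2\chi,&&U_+/U=\xi_+/\xi,
  &&\phi_0\chi=e^{-x^2}x^{2g+2\ell-1},\\
 \text{L2:}\quad&(\partial_x\eta)\phi_0=2\eta\chi,&&U_+/U=\xi_+/(\eta\xi),
  &&\phi_0\chi=e^{-x^2}x^{2g+2\ell+1}.
\end{align*}
So \eqref{psi} reads $\psi_n=-2\chi\hat P_n/\xi$ for L1 and
$\psi_n=2\chi\hat P_n/\xi$ for L2. Since $\xi$ and $\xi_+$ have the same leading
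coefficient, that of $\hat P_n$ is that of $\xi P_n$ times $1$ for L1 and times
$n+g+\frac12$ for L2. Hence $\deg\hat P_n=n+\ell$. The powers of $x$ in
$\phi_0\chi$ are positive, and $\xi(0)\ne0$ by \eqref{UL1} and \eqref{UL2}. Thus
$R\phi_0\psi_n\to0$ at both ends.

\section{Exceptional Jacobi polynomials}
\label{sec:jac}

\subsection{Trigonometric DPT potential}
\label{sec:dpt}

Here $I=(0,\frac\pi2)$, $\la=(g,h)$ with $g,h>-\frac12$, $\de=(1,1)$,
$\eta=\cos2x$ and
\begin{gather}
 \phi_0(x;g,h)=(\sin x)^g(\cos x)^h,\qquad
 P_n(\eta;g,h)=P_n^{(g-\frac12,h-\frac12)}(\eta),\\
 \cH(g,h)=-\partial_x^2+\frac{g(g-1)}{\sin^2x}+\frac{h(h-1)}{\cos^2x}-(g+h)^2,
 \qquad\cE_n(g,h)=4n(n+g+h).
\end{gather}
Again \eqref{classical} is immediate. Put $z=\sin^2x=\frac12(1-\eta)$. For a
function $\phi_0(x;g,h)F(z)$, the Schr\"odinger equation with energy $-4ab$ is
Gauss's equation
\begin{equation}
 z(1-z)\partial_z^2F+\bigl(c-(a+b+1)z\bigr)\partial_zF-abF=0,\qquad
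 c=g+\tfrac12,\quad a+b=g+h.
 \label{gauss}
\end{equation}
One solution is ${}_2F_1(a,b;c;z)$, and we have
\begin{gather}
 {}_2F_1(a,b;c;z)=(1-z)^{c-a-b}\,{}_2F_1(c-a,c-b;c;z),\label{euler}\\
 P_n^{(c-1,\beta)}(\eta)=\frac{(c)_n}{n!}\,{}_2F_1(-n,n+c+\beta;c;z).
 \label{jacobi}
\end{gather}
For all real $\alpha$ and $\beta$,
$P_n^{(\alpha,\beta)}(-\eta)=(-1)^nP_n^{(\beta,\alpha)}(\eta)$ and
$P_n^{(\alpha,\beta)}(1)=(\alpha+1)_n/n!$.

\subsection{J1 and J2 exceptional Jacobi polynomials}
\label{sec:J12}

The two families have $\chi=(\sin x)^{g+\ell}(\cos x)^{h+\ell}$ and
\begin{align}
 \text{J1:}\quad&\xi\eqdef P_\ell^{(g+\ell-\frac32,-h-\ell-\frac12)}(\eta),\qquad
  u\eqdef(\sin x)^{g+\ell-1}(\cos x)^{-h-\ell}\xi,\nonumber\\
 &\bmu\eqdef(g+\ell-1,h+\ell+1),\qquad
  \varepsilon\eqdef(2g+4\ell-1)(2h+1),\nonumber\\
 &\hat P_n\eqdef(h+\tfrac12)\xi_+P_n+(1+\eta)\xi P_n',\\[4pt]
 \text{J2:}\quad&\xi\eqdef P_\ell^{(-g-\ell-\frac12,h+\ell-\frac32)}(\eta),\qquad
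  u\eqdef(-1)^\ell(\sin x)^{-g-\ell}(\cos x)^{h+\ell-1}\xi,\nonumber\\
 &\bmu\eqdef(g+\ell+1,h+\ell-1),\qquad
  \varepsilon\eqdef(2h+4\ell-1)(2g+1),\nonumber\\
 &\hat P_n\eqdef(g+\tfrac12)\xi_+P_n-(1-\eta)\xi P_n'.
\end{align}
The substitution $x\to\frac\pi2-x$, $g\leftrightarrow h$ sends $\eta$ to $-\eta$.
It carries $u$, $\phi_0$ and $\chi$ of J1 to those of J2, and likewise $A$,
$\xi$, $P_n$ and $\hat P_n$ up to the signs $-1$, $(-1)^\ell$, $(-1)^n$ and
$(-1)^{n+\ell}$. So it suffices to treat J1.

Put $b=h+\frac12>0$ and $c=g+\ell-\frac12>0$. By \eqref{jacobi},
$\xi=\frac{(c)_\ell}{\ell!}\,{}_2F_1(-\ell,c-b;c;z)$, and \eqref{euler} gives
\begin{equation}
 U=(1-z)^{-b-\ell}\xi=\frac{(c)_\ell}{\ell!}\,{}_2F_1(c+\ell,b;c;z)
 =\sum_{k=0}^\infty\frac{(c+k)_\ell\,(b)_k}{\ell!\,k!}\,z^k,\qquad0\le z<1.
\end{equation}

(a) All terms are positive, and $U$ is bounded near $x_0=0$. It solves Gauss's
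equation with $a=c+\ell$. These values of $c$ and $a+b=g+h+2\ell$ are the ones
that \eqref{gauss} assigns to $\bmu$, and $4ab=\varepsilon$.

(b) Termwise differentiation gives $\partial_zU=bU_+$, that is,
$U'=-\frac12(h+\frac12)U_+$.

(c) We have
\[
 (\partial_x\eta)\phi_0=-2(1+\eta)\chi,\qquad
 \frac{U_+}{U}=\frac{2\xi_+}{(1+\eta)\xi},\qquad
 \phi_0\chi=z^c(1-z)^{b+\ell}.
\]
So \eqref{psi} reads $\psi_n=-2\chi\hat P_n/\xi$; for J2 the sign is $+$. The
coefficient of $z^\ell$ in both $\xi$ and $\xi_+$ is
$(-1)^\ell(c-b)_\ell/\ell!$, which is non-zero because $c-b=g-h+\ell-1>0$. Hence
$\deg\xi=\ell$, the leading coefficient of $\hat P_n$ is $n+b$ times that of
$\xi P_n$, and $\deg\hat P_n=n+\ell$. At $\eta=1$ and $\eta=-1$ the polynomial
$\xi$ takes the non-zero values $(c)_\ell/\ell!$ and $(b)_\ell/\ell!$. Thus
$R\phi_0\psi_n\to0$ at both ends.

\section{Bispectral property}
\label{sec:bisp}

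By (ii) the $\hat P_n$ solve a Sturm-Liouville equation in $\eta$. We now prove
(iv), the companion eigenvalue equation in the label $n$. The function
$q\eqdef(\partial_x\eta)\chi/\phi_0$ equals $2\eta$, $2$, $-2(1-\eta)$ and
$-2(1+\eta)$ for L1, L2, J1 and J2 respectively. By (ii),
\begin{equation}
 A^\dagger(Q\psi_n)=E_nQ\phi_n-(\partial_x\eta)Q'\psi_n
 =\phi_0\Bigl(E_nQP_n\mp2q\,\frac{Q'}{\xi}\,\hat P_n\Bigr).
\end{equation}
The bracket is a polynomial of degree at most $n+d$, so we may write it as
$\sum_{s=0}^{n+d}K_{ns}E_sP_s$. By (c), formula \eqref{key} applies to
$f=Q\psi_n$, and with \eqref{coef} it gives
\begin{equation}
 Q\psi_n=\sum_{s=0}^{n+d}K_{ns}\psi_s.
\end{equation}
Thus $(Q\psi_n,\psi_s)=0$ for $s>n+d$. This inner product is symmetric in $n$ and
$s$, so $K_{ns}=0$ for $s<n-d$. Dividing by $\pm2\chi/\xi$ proves (iv). In
particular $Q=\xi^2$ gives the relation of \cite{stz},
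\begin{equation}
 \xi^2\hat P_n=\sum_{s=n-2\ell}^{n+2\ell}K_{ns}\hat P_s,\qquad
 \hat P_s\eqdef0\quad(s<0),
\end{equation}
and $Q'=\xi$ gives the $2\ell+3$ term relation of \cite{miki}.

\section{Comments and discussion}
\label{sec:comments}

It remains to prove (v). The argument is the exchange of two Darboux steps used
in \cite{stz,gkm10}, which (b) makes explicit. From (i) we have
$\HOS(\la)=\cH(\bmu)-2\partial_x^2\log u$. From \eqref{psi} with $n=0$ and
\eqref{classical},
\[
 u\,e^{w_\ell}\propto u\psi_0=-\kappa(\partial_x\eta)\phi_0^2U_+
 \propto\phi_0u_+.
\]
Using \eqref{classical} once more, we obtain
\begin{align}
 \HOS(\la)-2\partial_x^2w_\ell
 &=\cH(\bmu)-2\partial_x^2\log\phi_0-2\partial_x^2\log u_+\nonumber\\
 &=\cH(\bmu+\de)+\cE_1-2\partial_x^2\log u_+=\HOS(\la+\de)+\cE_1.
\end{align}
This completes the proof of the Theorem.

The condition $e^{\pm W_\ell}\notin L^2(I)$, on which the reasoning of \cite{stz}
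is based, was never used. It actually fails in a corner of the range considered
there. For J1 with $\ell=1$ and $0<h<g<\frac12$, the function $e^{-W_\ell}=1/u$
behaves like $x^{-g}$ at $0$ and vanishes at $\frac\pi2$, so it is a square
integrable zero mode of $A^\dagger$. It violates the boundary condition
$\phi_0f\to0$ of \eqref{key}, and the proof above covers this corner without
change.

The proof of (iii) used only (a), the completeness of $\{\phi_n\}$ and the
vanishing of $\phi_m\psi_n$ at the ends. It does not depend on $\xi$ being a
polynomial. It also gives more than completeness, since the expansion
\eqref{expansion} holds at every point of $I$ and converges absolutely by the
Cauchy-Schwarz inequality.

Finally, the creation and annihilation operators of \cite{stz} follow from (ii).
If $a^{(\pm)}\phi_n=c_n^{(\pm)}\phi_{n\pm1}$, then
$Aa^{(\pm)}A^\dagger\psi_n=E_nc_n^{(\pm)}\psi_{n\pm1}$.

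\end{document}
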